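\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Expected energy on flat tori, a short proof]{A short proof of the
formula for the expected Riesz energy of determinantal processes on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz energy, Determinantal processes, Torus, Polarization}

\begin{abstract}
We give a short proof of the formula of Marzo and Ortega-Cerd\`a for the
expected Riesz energy of translation invariant determinantal processes on a
flat torus. We also recover their optimal process and its asymptotic energy,
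without appealing to the Riesz rearrangement inequality or to Bessel and
hypergeometric functions.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to obtain by elementary means the expected Riesz energy
of the determinantal process attached to a finite set of frequencies on a flat
torus.

In \cite[Theorem 1]{MOC}, Marzo and Ortega-Cerd\`a find a closed formula for
this expectation. From it they deduce the asymptotic energy when the frequencies
fill a dilated domain, they show that the best domain is a ball, and they
evaluate the resulting constant. To prove the formula they use the joint
intensities to split the expectation into a mean value, quoted from \cite{HSS},
and an integral against the squared kernel. They carry the expansion of that
square through both series defining the potential, and then separate the
diagonal terms and recombine the others.

Here we treat the potential and the process apart. For \emph{any} integrable
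potential $F$, orthogonality of characters shows that each ordered pair of
distinct frequencies $w,w'$ contributes $\widehat F(0)-\widehat F(w-w')$ to the
expected energy. For the Riesz potential, $\widehat F$ can be read off its
definition. This is the whole proof of Theorem~\ref{explicit}.

The consequences of the formula also need less than was used in \cite{MOC}. A
reflection argument, given in full, takes the place of the Riesz rearrangement
inequality. An integration along chords takes the place of the distributional
Fourier transform of $|x|^{-s}$, the Fourier transform of a ball, a tabulated
Bessel integral and Gauss's summation of ${}_2F_1$.

\subsection{Riesz energy}

Throughout, $0<s<d$. Let $\Lambda\subset\R^d$ be a lattice with co-volume
$|\Lambda|$ and dual $\Lambda^*$, and let $\lambda$ be the length of a shortest
nonzero vector of $\Lambda^*$. Let $\mu$ be the Haar probability measure on
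$\Omega=\R^d/\Lambda$. We put $e_w(x)=e^{2\pi i\langle x,w\rangle}$, and
$\widehat F(w)=\int_\Omega F\,e_{-w}\,d\mu$ for $F\in L^1(\mu)$ and
$w\in\Lambda^*$. We also write
\[
G_t(x)=e^{-t|x|^2},\qquad
\widehat G_t(w)=\Big(\frac{\pi}{t}\Big)^{d/2}e^{-\pi^2|w|^2/t},\qquad
dm(t)=\frac{t^{\frac s2-1}}{\Gamma(\frac s2)}\,dt,
\]
so that $\widehat G_t$ is the Fourier transform of $G_t$ on $\R^d$. In this
notation the periodic Riesz potential of \cite{HSS,HSSS,MOC} is, by definition,
\begin{equation}\label{potential}
F_{s,\Lambda}(x)=\sum_{v\in\Lambda}\int_1^\infty G_t(x+v)\,dm(t)
+\frac1{|\Lambda|}\sum_{w\in\Lambda^*\setminus\{0\}}e_w(x)
\int_0^1\widehat G_t(w)\,dm(t).
\end{equation}
The second series converges absolutely and uniformly, because
$2|w|^2/t\ge |w|^2+\lambda^2/t$ in each of its terms. The energy of
$X=(x_1,\dots,x_n)\in\Omega^n$ is
\[
E_{s,\Lambda}(X)=\sum_{i\ne j}F_{s,\Lambda}(x_i-x_j),
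\]
and $\mathcal E_{s,\Lambda}(n)$ is its infimum over $\Omega^n$. Two constants
will appear repeatedly:
\[
M=\frac{2\pi^{d/2}}{\Gamma(\frac s2)(d-s)|\Lambda|},\qquad
c=\frac{\pi^{s-\frac d2}\,\Gamma(\frac{d-s}2)}{\Gamma(\frac s2)}.
\]

\subsection{Determinantal processes}

A set $S=\{w_1,\dots,w_n\}\subset\Lambda^*$ of $n$ frequencies defines the
projection kernel $K_S(x,y)=\sum_{w\in S}e_w(x-y)$. The determinantal process
with this kernel consists of the coordinates of a random vector
$X_S\in\Omega^n$, whose density with respect to $\mu^{\otimes n}$ is
\begin{equation}\label{density}
\frac1{n!}\det\big(K_S(x_i,x_j)\big)_{i,j}
=\frac1{n!}\Big|\det\big(e_{w_i}(x_j)\big)_{i,j}\Big|^2,
\end{equation}
see \cite[Chap.~4]{GAF}. We use nothing about the process beyond
\eqref{density}. In \cite{MOC} the indicator function of $S$ is called
$\kappa_N$, and $n$ is called $t_N$.

\subsection{Some known results}

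Hardin, Saff, Simanek and Su \cite[Theorem 1]{HSSS} proved that there is a
constant $C_{s,d}$, the same for all lattices, with
\begin{equation}\label{minimal}
\mathcal E_{s,\Lambda}(n)=Mn^2+C_{s,d}|\Lambda|^{-s/d}n^{1+s/d}+o(n^{1+s/d}),
\qquad n\to\infty.
\end{equation}
We need this only to state the upper bound in Section~\ref{upper}.

The main statements below are those of \cite{MOC}, and each tool in our proofs
has a history. The reduction to pairs of frequencies is Slater's rule for the
interaction energy of a determinant \cite{Sla}, as used for plane waves in the
theory of the exchange energy \cite{Dir}. Borda, Grabner and Matzke \cite{BGM}
also work one Fourier mode at a time, to compute the expected discrepancy of such
a process. The Fourier coefficients of the periodic Riesz potential are well
known, see \cite{Lew}, and the unfolding and the Gamma integral by which we
derive them also occur in \cite{MOC}.

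Theorem~\ref{ball} is a case of Riesz's inequality \cite[Chap.~3]{LL}, and its
equality statement is due to Lieb \cite{Lie}. Our proof combines polarization
and compactness in the manner of Baernstein and Taylor \cite{BT}, see also
\cite{BS,Bur}, with the usual relaxation from sets to densities and the bathtub
principle \cite[Chap.~1]{LL}. Integration along chords is a classical device of
integral geometry \cite{San}.

\section{Expected energies}

We begin with the main theorem of \cite{MOC}.

\begin{theorem}\label{explicit}
For every lattice $\Lambda\subset\R^d$, every set $S\subset\Lambda^*$ with $n$
elements and every $0<s<d$,
\[
\E\,E_{s,\Lambda}(X_S)=M(n^2-n)-\frac{c}{|\Lambda|}
\sum_{\substack{w,w'\in S\\ w\ne w'}}\frac1{|w-w'|^{d-s}}.
\]
\end{theorem}

\begin{remark}
There are $n^2-n$ terms in the sum, so the whole right-hand side is a sum over
pairs. That is, the expected energy for $S$ is the sum of the expected energies
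for its two-element subsets. The proof obtains it directly in this form.
\end{remark}

\begin{proof}
Let $F=F_{s,\Lambda}$. The first term of \eqref{potential} is the periodization
of $\varphi=\int_1^\infty G_t\,dm(t)\ge0$, and
$\int_{\R^d}\varphi=\int_1^\infty(\pi/t)^{d/2}dm(t)=M|\Lambda|$. So this term is
integrable, with Fourier coefficients $\widehat\varphi(w)/|\Lambda|$. The second
term is already a Fourier series. Hence $\widehat F(0)=M$ and, for $w\neq0$,
\[
\widehat F(w)=\frac1{|\Lambda|}\int_0^\infty\widehat G_t(w)\,dm(t)
=\frac{c}{|\Lambda|}\,|w|^{s-d},
\]
by the substitution $u=\pi^2|w|^2/t$.

We may assume $n\ge2$. The density \eqref{density} is the sum over pairs of
permutations
\[
\frac1{n!}\sum_{\alpha,\beta}\sgn(\alpha\beta)
\prod_{j=1}^n e_{w_{\alpha(j)}-w_{\beta(j)}}(x_j).
\]
Integration in $x_3,\dots,x_n$ leaves only $\beta=\alpha$ and
$\beta=\alpha\circ(1\,2)$. Thus the density of $(x_1,x_2)$ is the average of
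$1-e_{w'-w}(x_1-x_2)$ over the $n^2-n$ ordered pairs $w\ne w'$ in $S$. By
symmetry all $n^2-n$ terms of the energy have the same expectation, so
\[
\E\sum_{i\neq j}F(x_i-x_j)=\sum_{\substack{w,w'\in S\\ w\ne w'}}
\big(\widehat F(0)-\widehat F(w-w')\big).\qedhere
\]
\end{proof}

Next we let the frequencies fill a large domain. Put $k(x)=|x|^{s-d}$, a locally
integrable function. For a real, bounded, measurable $f$ with bounded support
let
\[
U_f=k*f,\qquad I(f)=\int fU_f=\iint k(x-y)f(x)f(y)\,dx\,dy.
\]
For a set $\D$ we abbreviate $I(\D)=I(\chi_\D)$.

\begin{definition}
A bounded open set $\D\subset\R^d$ is \emph{admissible} if $|\partial\D|=0$ and
$|\Lambda||\D|=1$. For such a set and $N\geq1$ we write
$S_N=\Lambda^*\cap N^{1/d}\D$ and $t_N=\#S_N$.
\end{definition}

\begin{proposition}\label{asymptotic}
If $\D$ is admissible, then $t_N/N\to1$ and
\[
\E\,E_{s,\Lambda}(X_{S_N})=Mt_N^2-c\,|\Lambda|\,I(\D)\,t_N^{1+s/d}
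+o(t_N^{1+s/d}),\qquad N\to\infty.
\]
\end{proposition}

\begin{proof}
As in \cite{MOC} we pass to the limit in a Riemann sum, and we include the
estimate that controls the singularity. Let $\Omega^*$ be a half-open
fundamental parallelepiped of $\Lambda^*$, let $\delta$ be its diameter, and put
$h=N^{-1/d}$. For $x\in\R^d$ define $x_h\in h\Lambda^*$ by
$x\in x_h+h\Omega^*$. Each of these cells has volume $1/(N|\Lambda|)$, so
$t_N/N=|\Lambda|\int\chi_\D(x_h)\,dx$ and
\[
\frac1{N^{1+s/d}}\sum_{\substack{w,w'\in S_N\\ w\ne w'}}k(w-w')
=|\Lambda|^2\iint_{x_h\ne y_h}\chi_\D(x_h)\chi_\D(y_h)\,k(x_h-y_h)\,dx\,dy.
\]
Both integrands vanish outside a fixed bounded set, and
$\chi_\D(x_h)\to\chi_\D(x)$ for $x\notin\partial\D$. If $x_h\ne y_h$, then
\[
|x-y|\le|x_h-y_h|+h\delta\le(1+\delta/\lambda)|x_h-y_h|,
\]
so $k(x_h-y_h)\le(1+\delta/\lambda)^{d-s}k(x-y)$. By dominated convergence the
two limits are $|\Lambda||\D|=1$ and $|\Lambda|^2I(\D)$. Now apply
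Theorem~\ref{explicit}.
\end{proof}

The quantity $|\Lambda|^2I(\D)$ is the one denoted $I_\nu^\D(d-s)$ in
\cite{MOC}. The best admissible domain is therefore the one with the largest
$I(\D)$, and we now show that it is a ball.

\begin{theorem}\label{ball}
Among bounded measurable sets $\D\subset\R^d$ of a given positive volume,
$I(\D)$ is largest for balls and, up to null sets, only for balls.
\end{theorem}

\begin{proof}
Fix a ball $Q\supset\D$. The functions with $0\le f\le\chi_Q$ and $\int f=|\D|$
form a weak-$*$ sequentially compact subset $\mathcal F$ of $L^\infty(Q)$. If
$f_j\to f$ weak-$*$ in $\mathcal F$, then $U_{f_j}\to U_f$ pointwise and
boundedly on $Q$, whence $I(f_j)\to I(f)$. So $I$ has a maximizer
$f\in\mathcal F$. Let $p$ be its center of mass, and let $B$ be the ball with
center $p$ and volume $|\D|$.

Let $H$ be an open half-space and $\sigma$ the reflection in $\partial H$. For
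distinct $x,y\in H$ we have $k_H(x,y):=k(x-y)-k(x-\sigma y)>0$. Write $f=a+b$,
with $a$ even and $b$ odd under $\sigma$. Then $U_a$ is even and $U_b$ is odd,
so
\begin{align}
U_f(x)-U_f(\sigma x)&=2\int_H k_H(x,y)\,b(y)\,dy,\qquad x\in H,\label{odd}\\
I(f)&=I(a)+2\iint_{H\times H}k_H(x,y)\,b(x)b(y)\,dx\,dy.\label{split}
\end{align}
We claim that $b\ge0$ a.e.\ on $H$ or $b\le0$ a.e.\ on $H$. Exchanging $H$ and
$\sigma H$ if necessary, assume that the center of $Q$ is in $\overline H$. The
function equal to $\max(f,f\circ\sigma)$ on $H$ and to $\min(f,f\circ\sigma)$ on
$\sigma H$ then belongs to $\mathcal F$. Its even part is $a$, and its odd part
equals $|b|$ on $H$. By \eqref{split} it has a strictly larger $I$ than $f$
unless the claim holds.

If $p\in H$, the sign is determined. Indeed, if $\ell$ is the signed distance to
$\partial H$, positive on $H$, then $2\int_H\ell b=\int\ell f=|\D|\,\ell(p)>0$.
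So $b\ge0$ on $H$, $b$ is not a.e.\ zero, and \eqref{odd} is positive. Taking
for $H$ the set of points closer to $x$ than to $y$, we get
\begin{equation}\label{monotone}
U_f(x)>U_f(y)\qquad\text{whenever }|x-p|<|y-p|.
\end{equation}
The same reasoning gives \eqref{monotone} for $\chi_B$, which also has center of
mass $p$, and whose odd part is plainly nonnegative on $H$ when $p\in H$.

Let $U$ be $U_f$ or $U_{\chi_B}$, and fix $z\in\partial B$. Since $0\le f\le1$
and $\int f=|B|$, \eqref{monotone} gives
\[
\int U\,(\chi_B-f)=\int\big(U-U(z)\big)(\chi_B-f)\ge0,
\]
with equality only if $f=\chi_B$ a.e. Therefore
\[
I(\D)\le\int fU_f\le\int\chi_BU_f=\int fU_{\chi_B}\le I(B).
\]
If $I(\D)=I(B)$, then $\chi_\D$ is itself a maximizer. We may then take
$f=\chi_\D$ from the start, and we conclude that $\D$ is a ball up to a null
set.
\end{proof}

\subsection{An upper bound for the minimal energy}\label{upper}

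It remains to evaluate the energy for the ball. Let $B_1$ be the unit ball of
$\R^d$ and $V_d$ its volume.

\begin{proposition}\label{constant}
If $\D$ is a ball with $|\Lambda||\D|=1$, then
\[
\E\,E_{s,\Lambda}(X_{S_N})=Mt_N^2+A_{s,d}|\Lambda|^{-s/d}t_N^{1+s/d}
+o(t_N^{1+s/d}),
\]
where
\[
A_{s,d}=-\frac{d\,(2\pi)^s}{V_d^{s/d}}\,
\frac{\Gamma(\frac{d-s}2)\,\Gamma(\frac{s+1}2)}
{2\sqrt\pi\;\Gamma(\frac s2+1)\,\Gamma(\frac{d+s}2+1)}.
\]
In particular, the constant in \eqref{minimal} satisfies $C_{s,d}\le A_{s,d}<0$.
\end{proposition}

\begin{proof}
In $I(B_1)$ put $y=x+r\theta$ with $|\theta|=1$, so that
$k(x-y)\,dy=r^{s-1}dr\,d\theta$. For fixed $\theta$, let $x$ run along the
chords parallel to $\theta$. The chord through $z\in\theta^\perp$ has length
$L=2\sqrt{1-|z|^2}$ and contributes
$\int_0^L\int_0^u r^{s-1}dr\,du=L^{s+1}/(s(s+1))$. Hence
\[
I(B_1)=\frac{dV_d\,2^{s+1}}{s(s+1)}
\int_{z\in\R^{d-1},\,|z|<1}(1-|z|^2)^{\frac{s+1}2}dz
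=\frac{dV_d\,2^{s+1}}{s(s+1)}\,
\frac{\pi^{\frac{d-1}2}\Gamma(\frac{s+3}2)}{\Gamma(\frac{d+s}2+1)},
\]
by Euler's beta integral (for $d=1$ the integral over $z$ is to be read as $1$).
By scaling, $I(\D)=(|\Lambda|V_d)^{-1-s/d}I(B_1)$, and this gives
$c\,|\Lambda|I(\D)=-A_{s,d}|\Lambda|^{-s/d}$. The expansion now follows from
Proposition~\ref{asymptotic}. The last assertion follows from \eqref{minimal},
because $\mathcal E_{s,\Lambda}(t_N)\le\E\,E_{s,\Lambda}(X_{S_N})$.
\end{proof}

This is the constant $A_{s,d}$ of \cite[Remark 2]{MOC}, by the duplication
formula $2^d\,\Gamma(\frac{d+1}2)\Gamma(\frac d2+1)=\sqrt\pi\,\Gamma(d+1)$.

\begin{remark}
Frequencies that do not come from a fixed domain cannot do better. Let
$S\subset\Lambda^*$ have $n$ elements, and let $\varepsilon>0$. If
$|w-w'|\ge\delta/\varepsilon$, then
$k(w-w')\le(1+\varepsilon)^{d-s}k(x-y)$ for all $x\in w+\Omega^*$ and
$y\in w'+\Omega^*$. Each $w$ belongs to $O_\varepsilon(1)$ other pairs, so
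\[
\sum_{\substack{w,w'\in S\\ w\ne w'}}k(w-w')
\le(1+\varepsilon)^{d-s}|\Lambda|^2I(S+\Omega^*)+O_\varepsilon(n).
\]
The set $S+\Omega^*$ has volume $n/|\Lambda|$, and $\varepsilon$ is arbitrary.
Theorems~\ref{explicit} and~\ref{ball} thus give, uniformly in $S$,
\[
\E\,E_{s,\Lambda}(X_S)\ge Mn^2+A_{s,d}|\Lambda|^{-s/d}n^{1+s/d}-o(n^{1+s/d}).
\]
\end{remark}

\end{document}
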